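\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\BA}{{\mathbb A}}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\BQ}{{\mathbb Q}}
\newcommand{\CA}{{\mathcal A}}
\newcommand{\CE}{{\mathcal E}}
\newcommand{\CF}{{\mathcal F}}
\newcommand{\CL}{{\mathcal L}}
\newcommand{\CN}{{\mathcal N}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CT}{{\mathcal T}}
\newcommand{\CU}{{\mathcal U}}
\newcommand{\CX}{{\mathcal X}}
\newcommand{\fv}{{\mathfrak v}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\AJ}{AJ}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Pic}{Pic}
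\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title[Rationality of Abel--Jacobi fibers]{Rationality of Abel--Jacobi fibers\\ for maps to flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the space of maps of large degree from a smooth projective complex curve $C$ to a flag variety $G/P$ is birational to the product of a power of the Jacobian of $C$ and an affine space. In particular, the general fiber of its Abel--Jacobi morphism is rational. The same holds for the parabolic reductions of an arbitrary $G$-bundle on $C$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Spaces of maps: general overview}
Let $C$ be a smooth connected projective complex curve of genus $g$, with Jacobian $J$. Let $P$ be a parabolic subgroup of a connected reductive group $G$, and let $\rho$ be the Picard number of $G/P$. The maps $C\to G/P$ of a given degree $d$ form a quasiprojective scheme $\Mor_d(C,G/P)$. More generally, for a $G$-bundle $\CF$ on $C$ there is a scheme $M^d(\CF,P)$ of degree $d$ sections of $\CF/P$, that is, of reductions of $\CF$ to $P$.

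Pulling back the generators of $\Pic(G/P)$, one obtains the {\em Abel--Jacobi morphism}
\[\AJ\colon M^d(\CF,P)\to J^\rho.\]
It prevents $M^d(\CF,P)$ from being rational when $g>0$ and $d$ is large. The rationality problem for these spaces asks whether this is the only obstruction. We show that it is, for all $C$, $G$, $P$ and $\CF$.

\subsection{Genus zero and genus one}
For $C=\BP^1$, the rationality of the moduli spaces of maps to $G/P$ is a theorem of B.~Kim and R.~Pandharipande~\cite{kp}. When $P=B$ is a Borel subgroup, the based maps form the open {\em zastava} space. It has explicit \'etale coordinates, which record the poles of a map and its residues~\cite{fkmm}.

Zastava spaces exist for any curve~\cite{bfgm}, but for $g>0$ the underlying $G$-bundle varies over them. Fixing the bundle imposes nonlinear equations on the residues. There is one notable exception. If $g=1$ and $\CF$ is induced from a regular degree zero torus bundle, then there are no equations, and an open part of the moduli space of $B$-reductions with fixed Abel--Jacobi invariant is a reduced zastava space~\cite[Proposition~6.3.1]{fmp}. The trivial bundle is not of this kind.

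\subsection{Arbitrary genus}
A.J.~de Jong, X.~He and J.~Starr~\cite{djhs} proved for $\rho=1$ that in large degrees the space of sections has a distinguished component on which the general fiber of $\AJ$ is {\em rationally connected}. This is the geometric input in their proof of Serre's Conjecture~II for split groups over function fields of surfaces. Y.~Zhu~\cite{z} extended their theorem to arbitrary $\rho$.

Finer descriptions are available when the problem reduces to linear algebra. For Grassmannians one can project to the stack of vector bundles and use the methods of~\cite{hof}; for quadric surface fibrations see~\cite{ht}. For general $G/P$ and $g>0$, as far as we know, even the stable rationality of the fibers of $\AJ$ has been open.

\subsection{Main results}
We prove the following two statements.

\medskip

A. If all the components of $d$ are large enough, then $\Mor_d(C,G/P)$ is birational over $J^\rho$ to the product of $J^\rho$ and an affine space. So the generic fiber of $\AJ$ is rational over $\BC(J^\rho)$, and the general fiber is a rational variety.

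B. The same holds for $M^d(\CF,P)$ for any $G$-bundle $\CF$. It also holds over any field extension $K$ of $\BC$, provided $\CF$ is trivial at the generic point of $C_K$. The bound on $d$ depends only on $g$, $G$ and the instability of $\CF$ (Theorem~\ref{main}).

\medskip

Statement A is the case of the trivial bundle in B. We do not compute the bound on $d$, and we make no assertion about special fibers of $\AJ$.

The irreducibility of $M^d(\CF,P)$ for large $d$ is part of these statements and is proved along the way, but we do not claim it as new. For earlier irreducibility theorems see e.g.~\cite{bdw,pr,hol,pp}.

\subsection{The method}
In~\S\ref{borel} we treat $P=B$. We show that the birational type of $M^d(\CF,B)$ does not change under Hecke modifications of $\CF$. The main tool is the projection along a simple root, which goes back to~\cite{ha,ds}. We then modify $\CF$ until it is so unstable that the equations on the residues disappear, and we use the zastava coordinates.

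In~\S\ref{parab} we deduce stable rationality for all $P$, and then remove the extra variables. For a maximal parabolic subgroup this takes one of two arguments, depending on the Dynkin diagram. The first uses towers of affine bundles over smaller flag varieties, as in the work of N.~Perrin~\cite{pe}. The second uses Schubert conditions to choose a unique lift of a section to a bigger flag variety.

\section{Spaces of reductions}

\subsection{A group $G$}
We assume that the derived group of $G$ is simply connected. This property is inherited by Levi subgroups. It is no restriction over $\BC$: a bundle on $C$ lifts along any central extension by a torus, and its flag bundles do not change.

We fix opposite Borel subgroups $B,B_-$, and set $T=B\cap B_-$. The unipotent radical of $B_-$ is $U_-$. The simple roots and coroots are $\alpha_i,\alpha_i^\vee$, $i\in I$, and $x_\gamma$ is the root subgroup of a root $\gamma$. For $R\subset I$, let $P_R\supset B$ be the parabolic subgroup whose Levi factor $L_R$ has the simple roots $\alpha_i$, $i\notin R$. Thus $B=P_I$. The base point of any flag variety is denoted $o$.

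Let $\varpi_i$ be the fundamental weights, taken in the rational span of the roots. We choose characters $\omega_i$ of $T$ such that $\omega_i-\varpi_i$ is a rational character of $G$, and use the same $\omega_i$ for all Levi subgroups. A character $\chi$ of $P$ defines a line bundle $\CL_\chi$ on $G/P$, globally generated for dominant $\chi$. We set $\CL_i=\CL_{\omega_i}$.

For $i\notin R$, let $\varpi_i^R$ be the fundamental weight of $L_R$. It is the orthogonal projection of $\varpi_i$ to the span of the roots of $L_R$, and
\begin{equation}
\label{weights}
\varpi_i=\varpi_i^R+\sum_{r\in R}c_{ir}\varpi_r,\qquad
c_{ir}=-\langle\varpi_i^R,\alpha_r^\vee\rangle\geq0.
\end{equation}

\subsection{The Abel--Jacobi morphism}
Our induction passes to generic fibers, so we work over an arbitrary field $K\supset\BC$. Let $\CF$ be a {\em generically trivial} $G$-bundle on $C_K$. Equivalently, $\CF$ has a $B$-reduction; equivalently, it is Zariski locally trivial. For $K=\BC$ every bundle has this property, see~\cite{ds}. We denote by $\mu(\CF)$ the largest Harder--Narasimhan slope of $\ad\CF$. The smallest one is $-\mu(\CF)$, since $\ad\CF$ is selfdual.

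Let $P=P_R$. The {\em degree} of a section $s$ of $\CF/P$ is the collection
\[d=(d_r)_{r\in R},\qquad d_r=\deg s^*\CL_{\varpi_r}\in\BQ.\]
The difference $d_r-\deg s^*\CL_r$ depends only on $\CF$. We consider only those $d$ which correspond to integral values of $\deg s^*\CL_r$. For $P=B$ we identify $d$ with $\sum d_i\alpha_i^\vee$, so that $\deg s^*\CL_\gamma=\langle\gamma,d\rangle$ for a root $\gamma$.

Let $M^d(\CF,P)$ be the $K$-scheme of sections of degree $d$. We identify all components of $\Pic C$ with $J$ by means of a point of $C$, and set
\[\AJ\colon M^d(\CF,P)\to J^R,\qquad s\mapsto(s^*\CL_r)_{r\in R}.\]

\begin{defn}
(1) For $K$-schemes $Z,Z'$ over $J^R$, we write $Z\approx Z'$ if they have dense open subschemes isomorphic over $J^R$.

(2) We say that $Z$ is {\em rational over $J^R$} if $Z\approx J^R\times\BA^k$ for some $k\geq0$. Such a scheme is geometrically irreducible and generically smooth.

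(3) A number is {\em bounded} if its absolute value admits a bound depending only on $g$, $G$, an upper bound for $\mu(\CF)$, and the integers $m,n$ of~\S\ref{conditions} when they are present. A statement holds for {\em large} $d$ if it holds whenever all $d_r$ exceed a bounded constant.
\end{defn}

\begin{thm}
\label{main}
Let $\CF$ be a generically trivial $G$-bundle on $C_K$. For large $d$, the scheme $M^d(\CF,P_R)$ is rational over $J^R$.
\end{thm}

The proof is given in~\S\ref{parab}.

\begin{rem}
\label{special}
The complex points of a complex variety are Zariski dense in its base change to $K$. Hence if $Z\times J^k$ is rational over $J^R\times J^k$, then $Z$ is rational over $J^R$: restrict the birational isomorphism to the fiber over a general complex point of $J^k$.
\end{rem}

\subsection{Schubert conditions and free sections}
\label{conditions}
Let $x_1,\ldots,x_m\in C(\BC)$ be distinct points, and let $S_l$ be a smooth locally closed subvariety of the fiber of $\CF/P$ over $x_l$. We denote by $M^d(\CF,P;S)$ the subscheme of sections with $s(x_l)\in S_l$ for all $l$. We set $\codim S=\sum\codim S_l$. We call $S$ a system of {\em Schubert conditions} if each $S_l$ is a Schubert cell in some trivialization of $\CF_{x_l}$ over $K$.

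Let $\CT$ be the vertical tangent bundle of $\CF/P$. Let $\CT_S\subset s^*\CT$ be the subsheaf of vector fields tangent to $S_l$ at each $x_l$. The tangent space to $M^d(\CF,P;S)$ at $s$ is $H^0(\CT_S)$, and every component through $s$ has dimension at least $\chi(\CT_S)$, see~\cite[II.1]{ko}. Since $s^*\CT$ is a quotient of $\ad\CF$, we have
\begin{equation}
\label{h1}
h^1(\CT_S)\leq h:=h^1\big(\ad\CF(-x_1-\ldots-x_m)\big),
\end{equation}
and $h$ is bounded.

We call a section $s$ {\em $n$-free} if all Harder--Narasimhan slopes of $s^*\CT$ are at least $n$. This is an open condition, preserved by the projections $\CF/P\to\CF/P'$. For $P=B$, the bundle $\CT$ is filtered by the $\CL_\gamma$, $\gamma>0$. So if $\langle\alpha_i,d\rangle\geq n\geq0$ for all $i$, then {\em every} section of degree $d$ is $n$-free.

\begin{lem}
\label{free}
Let $s$ be an $n$-free section.

\textup{(a)} If $n\geq2g-1+k$, then $M^d(\CF,P)$ is smooth at $s$, and so is the morphism restricting sections to a given subscheme of $C$ of length $k$.

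\textup{(b)} If $n\geq2g+1$, then a general deformation of $s$ avoids a given subvariety of codimension at least two in $\CF/P$. It is also transversal to a given locally closed hypersurface smooth over $C$.
\end{lem}

\begin{proof}
A vector bundle with all slopes greater than $2g-2$ has no $H^1$. This gives (a). In (b), it follows that the evaluation morphism from $C\times M^d(\CF,P)$ to the bundle of $1$-jets of sections is smooth along $C\times\{s\}$. The jets to be avoided have codimension at least two, so their preimage cannot dominate a neighbourhood of $s$.
\end{proof}

\subsection{Levi bundles}
A section $s$ of $\CF/P_R$ induces an $L_R$-bundle $\CF_s$. For $R\subset R'$, the fiber of the projection $M^{d'}(\CF,P_{R'})\to M^d(\CF,P_R)$ over $s$ is
\[M^e(\CF_s,P_{R'}\cap L_R),\]
compatibly with the Abel--Jacobi morphisms. By~(\ref{weights}), the {\em relative degree} $e$ is given by
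\begin{equation}
\label{relative}
d'_i=e_i+\sum_{r\in R}c_{ir}d_r,\qquad i\in R'\setminus R.
\end{equation}

\begin{lem}
\label{levi}
Let $d$ be arbitrary, and let $\eta$ be the generic point of an irreducible component $Z$ of $M^d(\CF,P;S)$. Then the Levi bundle $\CF_\eta$ on $C_{K(\eta)}$ is generically trivial, and $\mu(\CF_\eta)$ is bounded.
\end{lem}

\begin{proof}
The first claim holds because $\CF$ is generically trivial and $G\to G/P$ is Zariski locally trivial.

The part of $\ad\CF_\eta$ of nonnegative slopes defines the canonical parabolic reduction of $\CF_\eta$, see~\cite[\S10]{ab}. This is a lift $\tilde s$ of $\eta$ to a section of $\CF/Q$ for some parabolic $Q\subset P$. The pullback $\CN$ under $\tilde s$ of the relative tangent bundle of $\CF/Q\to\CF/P$ is the quotient of $\ad\CF_\eta$ formed by its negative slopes.

Let $\tilde S$ be the preimage of $S$. We have an exact sequence $0\to\CN\to\CT_{\tilde S}\to\CT_S\to0$. The point $\tilde s$ lies over $\eta$, so its closure has dimension at least $\dim Z$. By~(\ref{h1}),
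\[\chi(\CT_S)\leq\dim Z\leq h^0(\CT_{\tilde S})\leq\chi(\CT_S)+\chi(\CN)+h.\]
Hence $\chi(\CN)\geq-h$, and $\mu(\CF_\eta)\leq-\deg\CN\leq h+\dim G$.
\end{proof}

By semicontinuity, $\mu(\CF_s)$ is bounded on a dense open subset of $M^d(\CF,P;S)$.

\subsection{Example of projective spaces}
\label{projective}
Let $R'=R\sqcup\{j\}$, where $j$ is an end vertex of a component of type $A_k$ of the Dynkin diagram of $L_R$. Then $P_R/P_{R'}=\BP^k$, and $\CL_j$ restricts to $\CO(1)$. So the lifts of a section $s$ are the line subbundles of a vector bundle $\CE_s$ of rank $k+1$ associated with $\CF_s$. The fiber of
\[M^{d'}(\CF,P_{R'})\to M^d(\CF,P_R)\times J\]
over $(s,\xi)$ is the open subset of $\BP H^0(\CE_s\otimes\xi)$ formed by the nowhere vanishing sections.

The slope of $\CE_s\otimes\xi$ is the relative degree $e$. The traceless endomorphisms of $\CE_s$ form a direct summand of $\ad\CF_s$, so all slopes of $\CE_s\otimes\xi$ are at least $e-\mu(\CF_s)$.

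On the open set where $e-\mu(\CF_s)\geq2g$, the bundle $\CE_s\otimes\xi$ is globally generated and has no $H^1$. Its general section vanishes nowhere, since its rank is at least two. After a choice of a Poincar\'e bundle, the spaces $H^0(\CE_s\otimes\xi)$ form a vector bundle over this open set. For $R=\emptyset$, this proves Theorem~\ref{main} for such projective spaces, in particular for $G/P=\BP^1$.

\section{Borel reductions}
\label{borel}

\subsection{Projection along a simple root}
Let $S$ be a system of $m$ Schubert conditions in $\CF/B$, and let $i\in I$. We denote by $\bar S$ the image of $S$ in $\CF/P_{I\setminus\{i\}}$, and by $\bar d$ the collection $d$ with $d_i$ omitted. Each map $S_l\to\bar S_l$ is an isomorphism or an $\BA^1$-bundle. Let $m'$ be the number of isomorphisms among them.

\begin{lem}
\label{root}
There is a bounded $c$ such that for $\langle\alpha_i,d\rangle\geq c$ we have, compatibly with the projection,
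\[M^d(\CF,B;S)\approx M^{\bar d}(\CF,P_{I\setminus\{i\}};\bar S)\times J\times
\BA^{\langle\alpha_i,d\rangle+1-2g-m'}.\]
\end{lem}

\begin{proof}
The obstructions to smoothness of the projection to $\bar M:=M^{\bar d}(\CF,P_{I\setminus\{i\}};\bar S)$ lie in $H^1$ of a line bundle of degree $\langle\alpha_i,d\rangle-m'$. So for $c\geq2g+m$ the projection is smooth, hence open. We may therefore replace $\bar M$ by the dense open subset where $\mu(\CF_s)$ is bounded (Lemma~\ref{levi}).

We apply~\S\ref{projective} with $k=1$ and $2e=\langle\alpha_i,d\rangle$. Choose $c$ so that all slopes of $\CE_s\otimes\xi$ are at least $2g+m$. The conditions $S$ require a section of $\CE_s\otimes\xi$ to lie on a given line at $m'$ of the points $x_l$, and off a given line at the others.

The conditions of the first kind define a subsheaf of colength $m'$, which is globally generated and has no $H^1$. Its sections form a vector bundle of rank $\langle\alpha_i,d\rangle+2-2g-m'$ over $\bar M\times J$. The remaining conditions, including nonvanishing, are open and hold for a general element of each fiber. The lemma follows on projectivizing this vector bundle.
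\end{proof}

\begin{cor}
\label{moves}
There is a bounded $c$ with the following properties.

\textup{(a)} If $\langle\alpha_i,d\rangle\geq c$ for some $i$, then
\[M^{d+\alpha_i^\vee}(\CF,B;S)\approx M^d(\CF,B;S)\times\BA^2.\]
The $n$-free sections are dense in one of these spaces if and only if they are dense in the other.

\textup{(b)} If $\langle\alpha_i,d\rangle\geq c$ for all $i$, then
\[M^d(\CF,B)\approx M^d(\CF,B;S)\times\BA^{\codim S}.\]
\end{cor}

\begin{proof}
(a) Both degrees have the same $\bar d$, so Lemma~\ref{root} gives the first claim. If $c\geq n$, a section of either degree is $n$-free if and only if its projection is.

(b) Let $w$ be an element of the Weyl group, and let $s_i$ be a simple reflection with $ws_i>w$. The cells of $w$ and $ws_i$ have the same image in $G/P_{I\setminus\{i\}}$, and only the first maps to it isomorphically. By Lemma~\ref{root}, replacing the first cell by the second multiplies our space birationally by $\BA^1$. After $\codim S$ such steps, all the cells are open. For $c\geq2g+m$, open cells define a dense open subset of $M^d(\CF,B)$ by Lemma~\ref{free}(a).
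\end{proof}

\subsection{Hecke modifications}
Fix a point $x\in C(\BC)$ with a local parameter $z$, and a trivialization of $\CF$ in a Zariski neighbourhood of $x$. Let $\theta$ be the highest root of a simple factor of $G$. Regluing $\CF$ at $x$ by $x_\theta(z^{-1})$, we obtain a bundle $\CF'$, again trivialized near $x$. We call it an {\em elementary modification} of $\CF$. It is generically trivial, and $\mu(\CF')$ is bounded.

\begin{prop}
\label{hecke}
There is a bounded $c$ such that $M^d(\CF,B)\approx M^d(\CF',B)$ whenever $\langle\alpha_i,d\rangle\geq c$ for all $i$.
\end{prop}

\begin{proof}
By Corollary~\ref{moves}(b), it suffices to compare the two spaces of sections satisfying the Schubert condition $s(x)=o$.

Let $u_\gamma$, $\gamma>0$, be root coordinates on the big cell $U_-o$, and set $a_\gamma=u_\gamma/z$. Glue $\CF/B$ over $C\setminus\{x\}$ to the affine space with coordinates $a_\gamma$ over a neighbourhood of $x$. We obtain a smooth $C$-scheme $\CX$, the affine blowup of $\CF/B$ at the point $o$ over $x$. Its sections are exactly the sections of $\CF/B$ with $s(x)=o$. Define $\CX'$ in the same way for $\CF'$. We claim that the isomorphism between $\CX$ and $\CX'$ over $C\setminus\{x\}$ extends to neighbourhoods of the points $z=0$, $a=0$.

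Let $\Delta_i$ be the function on $G$ equal to $\omega_i(b)$ on $ub\in U_-B$. It is regular, and $U_-B$ is the locus where no $\Delta_i$ vanishes. Write $x_\theta(t)u\cdot o=u'\cdot o$. Then
\[u'_\gamma=N_\gamma(t,u)\Big/\prod_i\Delta_i(x_\theta(t)u)^{k}\]
for some $k$ and some polynomials $N_\gamma$.

Consider conjugation by $T$. If a monomial $t^pu_{\gamma_1}\cdots u_{\gamma_q}$ occurs in $\Delta_i(x_\theta(t)u)$, then $\gamma_1+\ldots+\gamma_q=p\theta$. As $\theta$ is the highest root of its factor, $q\geq p$. If this monomial occurs in $N_\gamma$, then $\gamma_1+\ldots+\gamma_q=p\theta+\gamma$, so $q\geq p+1$.

Now substitute $t=\pm z^{-1}$ and $u_\gamma=za_\gamma$. Each $\Delta_i$ becomes a polynomial in $z,a$ equal to $1$ at $a=0$. Each $N_\gamma/z$ becomes a polynomial vanishing at $a=0$. Thus the transition map and its inverse are regular at the origin and fix it. This proves the claim.

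The natural local generators of $\CL_i$ on $\CX$ and $\CX'$ differ by the unit $\Delta_i$. So we have isomorphic open subsets of $\CX$ and $\CX'$, on which the line bundles $\CL_i$ agree. These subsets contain all fibers away from $x$ and meet the fibers over $x$. For $c\geq2g+1$, their sections are dense in the two spaces in question, by Lemma~\ref{free}(a) applied to the subscheme $2x$.
\end{proof}

\subsection{Very unstable bundles and zastava}
Suppose that $\CF$ is induced from a $B_-$-bundle $\CF_-$. Let $\CU$ be the twist of $U_-$ by $\CF_-$. It is filtered by line bundles $\CN_\gamma$, $\gamma>0$, corresponding to the roots $-\gamma$ of $U_-$. We call $\CF_-$ {\em very unstable} if $\deg\CN_\gamma\geq2g-1$ for all $\gamma$.

The $B_-$-stable Schubert divisors $\overline{U_-s_io}$ define divisors in $\CF/B$. The $i$-th of them is the zero divisor of a section of $\CL_i$ twisted by a line bundle on $C_K$. Let $a_i$ be its intersection number with a section of degree $d$. The difference $a_i-d_i$ is a fixed linear function of the numbers $\deg\CN_\gamma$.

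The next proof uses the usual description of zastava away from the diagonals~\cite{fkmm,bfgm}. The vector bundles of polar parts, and the use of a twisted unipotent group without $H^1$, are as in~\cite[Propositions~2.3.1(b) and~6.3.1]{fmp}.

\begin{prop}
\label{unstable}
Let $\CF_-$ be very unstable. If $\langle\alpha_i,d\rangle\geq2g+1$ and $a_i\geq2g$ for all $i$, then $M^d(\CF,B)$ is rational over $J^I$.
\end{prop}

\begin{proof}
All sections of degree $d$ are $(2g+1)$-free, so $M^d(\CF,B)$ is smooth and equidimensional. Let $M^\circ$ be the open subset of sections that avoid the $B_-$-orbits of codimension at least two, and are transversal to the orbits $U_-s_io$. It is dense by Lemma~\ref{free}(b). A section in $M^\circ$ meets the orbits $U_-s_io$ over reduced and pairwise disjoint divisors $D_i\in C^{(a_i)}$.

Let $U^i\subset U_-$ be the product of all negative root subgroups except that of $-\alpha_i$. Then
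\[U_-o\sqcup U_-s_io\simeq U^i\times\BP^1.\]
So near a point of $D_i$, a section in $M^\circ$ is a pair $(u,f_i)$, where $u$ is a regular map to $U^i$, and $f_i$ has a simple pole. The polar part of $f_i$ is a well defined nowhere vanishing element
\[y_i\in H^0\big(D_i,\CN_{\alpha_i}(D_i)|_{D_i}\big).\]
Two such local pairs differ by a regular section of $\CU$ if and only if they have the same polar part, and then this section of $\CU$ is unique.

We obtain a morphism $\varphi\colon M^\circ\to Y$, where $Y$ is the space of all collections $(D_i,y_i)_{i\in I}$ as above. The space $Y$ is open in a vector bundle over $\prod C^{(a_i)}$. Each $C^{(a_i)}\to J$ is the projectivization of a vector bundle. Up to a translation, $\AJ$ is the composition of $\varphi$ with the resulting map $Y\to J^I$. In particular, $Y$ is rational over $J^I$.

Given a geometric point of $Y$, the local sections with these polar data form a $\CU$-torsor on $C$. This torsor is trivial, because $H^1(\CN_\gamma)=0$ for all $\gamma$. Hence $\varphi$ is surjective, and the unipotent group $H=H^0(C_K,\CU)$ acts simply transitively on the points of each geometric fiber. As $M^\circ$ is equidimensional, it follows that it is geometrically irreducible. The generic fiber of $\varphi$ is smooth, so it is an $H$-torsor, and it is trivial since $H$ is unipotent. Thus $M^\circ\approx Y\times H$, and $H$ is an affine space.
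\end{proof}

\subsection{Arbitrary bundles}

\begin{thm}
\label{full flags}
Let $\CF$ be generically trivial, and let $S$ be a system of $m$ Schubert conditions in $\CF/B$.

\textup{(a)} $\CF$ has a $B$-reduction over $K$ of bounded degree.

\textup{(b)} For large $d$, the scheme $M^d(\CF,B;S)\times\BA^{\codim S}$ is rational over $J^I$, and a general section in $M^d(\CF,B;S)$ is $n$-free.
\end{thm}

\begin{proof}
Choose any $B$-reduction of $\CF$ over $K$. It gives a $B_-$-reduction $\CF_-$, which we trivialize near $x$. Choose $\lambda$ in the coroot lattice such that regluing $\CF_-$ by $\lambda(z)$ gives a very unstable bundle.

The Weyl group conjugates of the coroots $\theta^\vee$, taken over all simple factors, generate the coroot lattice as a monoid. Moreover,
\[x_\theta(z^{-1})\,x_{-\theta}(-z)\,x_\theta(z^{-1})\in\theta^\vee(z^{-1})\,G(\BC).\]
Hence $\lambda(z)$ is a product of elements $x_\theta(z^{-1})$ and elements of $G(\CO_{C,x})$. So our very unstable bundle is obtained from $\CF$ by a chain of elementary modifications. Propositions~\ref{hecke},~\ref{unstable} and Corollary~\ref{moves}(b) now give a constant $c'$ such that
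\begin{equation}
\label{deep}
\begin{gathered}
M^d(\CF,B;S)\times\BA^{\codim S}\ \text{is rational over}\ J^I\\
\text{if}\ \langle\alpha_i,d\rangle\geq c'\ \text{for all}\ i.
\end{gathered}
\end{equation}
This constant is bounded if the chosen reduction has bounded degree.

Next, let $c$ be as in Corollary~\ref{moves}. Let $d^0$ be a degree with $\langle\alpha_i,d^0\rangle\geq c+1$ for all $i$. We claim that
\begin{equation}
\label{descend}
M^d(\CF,B;S)\approx M^{d^0}(\CF,B;S)\times\BA^{2\sum(d_i-d^0_i)}
\quad\text{if}\ d_i\geq d_i^0\ \text{for all}\ i.
\end{equation}
Indeed, if $d\ne d^0$, then $d-d^0$ has positive square length. So there is an $i$ with $d_i>d_i^0$ and $\langle\alpha_i,d-d^0\rangle\geq1$. Then $\langle\alpha_i,d-\alpha_i^\vee\rangle\geq c$, and~(\ref{descend}) follows from Corollary~\ref{moves}(a) by induction.

Take $m=0$, a bounded $d^0$, and a degree $d$ to which both~(\ref{deep}) and~(\ref{descend}) apply. The $K$-points are dense in $M^d(\CF,B)$, so $M^{d^0}(\CF,B)$ has a $K$-point. This proves (a).

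By (a), we may assume that $c'$ is bounded. Choose a bounded $d^0$ with $\langle\alpha_i,d^0\rangle\geq\max(c+1,c',n)$ for all $i$. Then~(\ref{deep}) applies to $d^0$, and all sections of degree $d^0$ are $n$-free. Now (b) follows from~(\ref{descend}) and the last claim of Corollary~\ref{moves}(a).
\end{proof}

\section{Parabolic reductions}
\label{parab}

\subsection{Stable rationality}

\begin{prop}
\label{stable}
Let $\CF$ be generically trivial, and let $S$ be a system of $m$ Schubert conditions in $\CF/P_R$. There is a bounded $k$ such that for large $d$, the scheme $M^d(\CF,P_R;S)\times\BA^k$ is rational over $J^R$, and a general section in $M^d(\CF,P_R;S)$ is $n$-free.
\end{prop}

\begin{proof}
We may assume $n\geq2g+m$. Set $M=M^d(\CF,P_R;S)$. Let $S'_l$ be the dense cell in the preimage of $S_l$ in $\CF/B$. It meets every fiber over $S_l$ in a dense open subset.

Choose a bounded relative degree $e=(e_i)_{i\notin R}$, large enough for Theorem~\ref{full flags} to apply to the Levi bundles of Lemma~\ref{levi}. Let $d'$ be the corresponding degree for $B$. By~(\ref{relative}), we have $d'_i\geq e_i$, so we may assume that the theorem also applies to $M'=M^{d'}(\CF,B;S')$. In particular, $M$ is nonempty.

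Let $\eta$ be the generic point of a component of $M$. The fiber of $M'\to M$ over $\eta$ is an open subset of $M^e(\CF_\eta,B\cap L_R)$. It is nonempty by Lemma~\ref{free}(a), so it is rational over $J^{I\setminus R}$. Its dimension is bounded since $e$ is.

The same applies over $\bar K$. Thus the geometrically irreducible scheme $M'$ dominates every geometric component of $M$. Hence $M$ is geometrically irreducible, and its general member is $n$-free. In particular, $M$ is generically smooth. We conclude that
\[M'\approx M\times J^{I\setminus R}\times\BA^{k'}\]
with $k'$ bounded. It remains to apply Theorem~\ref{full flags}(b) and Remark~\ref{special}.
\end{proof}

We now prove Theorem~\ref{main} by induction on $\dim G/P$. The case $G/P=\BP^1$ was treated in~\S\ref{projective}. By Proposition~\ref{stable}, it suffices to find a nonempty open subscheme of $M^d(\CF,P)$ that is rational over $J^R$.

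\subsection{Proof of Theorem~\ref{main} for nonmaximal $P$}
Let $|R|\geq2$. For $r\in R$, let $e_r$ be the relative degree for the projection $\CF/P_R\to\CF/P_{R\setminus\{r\}}$. We first show that some $e_r$ is large.

Set $\lambda_r=\varpi_r^{R\setminus\{r\}}$. These vectors lie in the span of the $\varpi_r$, $r\in R$. They satisfy $(\lambda_r,\varpi_{r'})=0$ for $r'\in R\setminus\{r\}$, and $b_r:=(\lambda_r,\varpi_r)>0$. The vector $\delta=\sum_r b_r^{-1}d_r\lambda_r$ therefore has $(\delta,\varpi_r)=d_r$ and $(\delta,\lambda_r)=e_r$. Hence
\[\sum_r b_r^{-1}d_re_r=(\delta,\delta),\]
and the right hand side is a positive definite quadratic form in $d$. Since all $d_r$ are positive, some $e_r$ is at least a fixed positive multiple of $\max_{r'}d_{r'}$.

Fix such an $r$, and consider the projection of $M^d(\CF,P_R)$ to the space of sections of $\CF/P_{R\setminus\{r\}}$. By induction, the base is rational over $J^{R\setminus\{r\}}$. By Lemma~\ref{levi} and induction, the generic fiber is rational over $J$. Hence $M^d(\CF,P_R)$ is rational over $J^R$.

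\subsection{Maximal parabolic subgroups}
From now on, $P=P_{\{r\}}$. Let $\Gamma$ be the component of the Dynkin diagram containing $r$, and let $\theta$ be its highest root. We may assume that $\Gamma$ has at least two vertices. For a root $\beta$, we denote by $\beta_j$ its coefficient at $\alpha_j$.

\begin{lem}
\label{cases}
At least one of the following holds.

\textup{(i)} There are $j\in\Gamma\setminus\{r\}$ and a root $\beta$ with $\beta_r=0$, $\beta_j\in\{1,2\}$ and $2\beta_j>\theta_j$.

\textup{(ii)} The diagram $\Gamma\setminus\{r\}$ has a component of type $A$.
\end{lem}

\begin{proof}
At most one component of $\Gamma\setminus\{r\}$ is not of type $A$. So if (ii) fails, then $r$ is an end vertex, and $\Gamma\setminus\{r\}$ is not of type $A$. Up to the symmetry of $E_6$, the possible pairs $(\Gamma,r)$ are listed below, in the numbering of~\cite{bou}. In each case we take for $\beta$ the highest root of $\Gamma\setminus\{r\}$.
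\[
\begin{array}{c|cccccccccc}
\Gamma&B_{k\geq3}&C_{k\geq3}&D_{k\geq5}&E_6&E_7&E_7&E_8&E_8&F_4&F_4\\ \hline
r&1&1&1&1&1&7&1&8&1&4\\
j&k&k&k&6&7&2&7&1&4&2\\
\beta_j&2&1&1&1&1&2&2&2&2&2\\
\theta_j&2&1&1&1&1&2&3&2&2&3
\end{array}
\]
In every column $2\beta_j>\theta_j$.
\end{proof}

In both cases we will choose a vertex $j\in\Gamma\setminus\{r\}$ and apply the induction hypothesis to the flag variety $L/(P\cap L)$, where $L=L_{\{j\}}$. Its dimension is less than $\dim G/P$, because $\theta_r$ and $\theta_j$ are both nonzero.

\subsection{Proof of Theorem~\ref{main} in case (i)}
\subsubsection{A tower of affine bundles}
Let $\Pi\supset B_-$ be the parabolic subgroup with Levi factor $L$. The Lie algebra of its unipotent radical is $\bigoplus_{p\geq1}\fv_p$, where $\fv_p$ is spanned by the root spaces with coefficient $-p$ at $\alpha_j$. Each nonzero $\fv_p$ is an irreducible $L$-module, and $[\fv_1,\fv_p]=\fv_{p+1}$, see~\cite{abs}.

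Set $q=\beta_j$. For $1\leq p\leq q$, let $V_p\subset\Pi$ be the normal unipotent subgroup with Lie algebra $\bigoplus_{p'\geq p}\fv_{p'}$, and set $V_{q+1}=\{1\}$. The quotients $A_p=V_p/V_{p+1}$ are vector groups with a linear action of $\Pi$. For $p=q$, this is because $2q>\theta_j$.

The orbit $\Pi o\subset G/P$ contains the open cell $U_-o$. Since $j\ne r$, it also contains the unique cell $U_-s_ro$ of codimension one. So its complement has codimension at least two. The varieties $X_p=\Pi/V_p(\Pi\cap P)$ form a tower
\[\Pi o=X_{q+1}\to\ldots\to X_1=L/(P\cap L).\]
The fibers of $X_{p+1}\to X_p$ are the orbits of $A_p$. As $A_p$ is commutative, the stabilizers are constant along them, and form a subbundle $K_p\subset A_p\otimes\CO_{X_p}$. Thus $X_{p+1}$ is a torsor over $X_p$ under the vector bundle $E_p=(A_p\otimes\CO_{X_p})/K_p$.

The fiber of $K_p$ at the base point contains a nonzero vector of $\fv_p$. Indeed, the roots $-\alpha_j$ and $-\beta$ occur in $\Lie P$, and $p\in\{1,q\}$. This vector generates $A_p$ as a $\Pi$-module. Hence
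\begin{equation}
\label{span}
\text{the fibers of $K_p$ span $A_p$.}
\end{equation}

\subsubsection{Sections of the tower}
By Theorem~\ref{full flags}(a), $\CF$ has a $B_-$-reduction of bounded degree. Twisting by it, we obtain bundles $\CX_p$ and $\CA_p$ over $C_K$. We keep the notation $K_p,E_p$ for the twisted vector bundles.

The bundle $\CX_1$ is a flag bundle of a generically trivial $L$-bundle with bounded $\mu$. The line bundle $\CL_r$ on $\CX_{q+1}$ is pulled back from $\CX_1$. So the projection to $\CX_1$ respects $\AJ$, and changes the degree of sections by a bounded amount. Let $Z_1$ be the space of sections of $\CX_1$ of the resulting degree. By induction, it is rational over $J$.

Define $Z_{p+1}$ as the space of sections of $\CX_{p+1}$ lying over sections $t\in Z_p$ with $H^1(t^*E_p)=0$. It is a torsor under a vector bundle over an open subset of $Z_p$. The space $Z_{q+1}$ is open in $M^d(\CF,P)$, and it is rational over $J$ if it is nonempty. We check nonemptiness over $\bar K$.

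By Proposition~\ref{stable} and Lemma~\ref{free}(b), a general $s\in M^d(\CF,P)$ lies in $\CX_{q+1}$. Let $t$ be its projection to $\CX_p$. By Serre duality, $H^1(t^*E_p)^*$ consists of the elements of
\[W=H^0(\CA_p^*\otimes\Omega^1_C)\]
that annihilate $t^*K_p$. The dimension $w$ of $W$ is bounded.

By~(\ref{span}), a nonzero element of $W$ annihilates the fibers of $K_p$ only over a proper closed subset of $\CX_p$. Imposing one point at a time, we see that no nonzero element of $W$ annihilates the fibers of $K_p$ at $w$ general points. For large $d$, a general $s$ is $(2g+w)$-free by Proposition~\ref{stable}, so it passes through $w$ general points by Lemma~\ref{free}(a). Hence $H^1(t^*E_p)=0$ for each $p$, and $s\in Z_{q+1}$.

This completes the proof in case (i).

\subsection{Proof of Theorem~\ref{main} in case (ii)}
Let $j$ be an end vertex of a component of type $A_k$ of $\Gamma\setminus\{r\}$. We set $P'=P_{\{j\}}$ and $Q=P\cap P'$, and use the two projections
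\[G/P\longleftarrow G/Q\longrightarrow G/P'.\]

\subsubsection{Degrees}
Let $M^\circ\subset M^d(\CF,P)$ be a dense open subset on which $\mu(\CF_s)$ is bounded. Choose a bounded relative degree $e$ for the left projection, such that $e-\mu(\CF_s)\geq2g$ on $M^\circ$. By~\S\ref{projective}, the lifts of $s\in M^\circ$ with a given invariant $\xi\in J$ form a dense open subset of $\BP H^0(\CE_s\otimes\xi)$. This projective space has bounded dimension
\[m=(k+1)(e+1-g)-1.\]

By~(\ref{relative}), the image of such a lift in $\CF/P'$ has degree $d'=e+cd$. Its relative degree for the right projection is $e'=d-c'd'$. Here
\[c=\frac{(\varpi_r,\varpi_j)}{(\varpi_r,\varpi_r)}>0,\qquad
c'=\frac{(\varpi_r,\varpi_j)}{(\varpi_j,\varpi_j)},\]
and $cc'<1$ by the Cauchy--Schwarz inequality. So both $d'$ and $e'$ are large when $d$ is.

\subsubsection{A unique lift}
Let $\Sigma\subset G/P'$ be the Schubert cell of codimension one. Its closure is the zero scheme of a section $\sigma$ of $\CL_j$. Let $\tilde\Sigma\subset G/Q$ be the dense cell in the preimage of $\Sigma$. Trivialize $\CF$ over an open subset $C^\circ\subset C_K$.

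For $x\in C^\circ$ and $\tau\in G$, the translate $\tau\sigma$ defines a linear form on the fiber $(\CE_s\otimes\xi)_x$, up to a scalar. A lift takes its value at $x$ in $\tau\tilde\Sigma$ if and only if it satisfies this linear equation and an open condition.

Consider the collections
\[\big(s,\xi,(x_l,\tau_l)_{1\leq l\leq m}\big)\in M^\circ\times J\times(C^\circ\times G)^m\]
with the following properties:

(a) the $x_l$ are distinct, and the $m$ linear forms on $H^0(\CE_s\otimes\xi)$ are independent;

(b) their common kernel is spanned by a nowhere vanishing section, and the corresponding lift takes its value at each $x_l$ in $\tau_l\tilde\Sigma$.

These collections form an open subset, and we claim that it is nonempty. Fix a geometric point $(s,\xi)$ and a nowhere vanishing $u\in H^0(\CE_s\otimes\xi)$. For $x\in C^\circ$, let $y\in G/Q$ be the value at $x$ of the corresponding lift. The elements $\tau$ with $y\in\tau\tilde\Sigma$ give linear forms on $(\CE_s\otimes\xi)_x/\langle u(x)\rangle$.

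These forms are not all zero. Otherwise the divisor of $\sigma$ in $G/Q$ would be a union of fibers of $G/Q\to G/P$, which is impossible since it meets every fiber. The stabilizer of $y$ permutes the forms up to scalars, and acts irreducibly on the above quotient space. Therefore they span its dual.

Now let $W\ni u$ be a subspace of $H^0(\CE_s\otimes\xi)$ of dimension at least two. A section that is everywhere proportional to $u$ is a constant multiple of $u$. So for general $x$, the image of $W$ in the above quotient is nonzero, and one of our forms cuts out a hyperplane of $W$ containing $u$. Repeating this $m$ times proves the claim.

By the density of complex points, we can fix $x_l\in C(\BC)$ and $\tau_l\in G(\BC)$ so that (a) and (b) hold on a nonempty open subset of $M^\circ\times J$. Consider the Schubert conditions $S_l=\tau_l\Sigma$ and $\tilde S_l=\tau_l\tilde\Sigma$, and set
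\[Z=M^{(d,d')}(\CF,Q;\tilde S).\]
The morphism $Z\to M^d(\CF,P)\times J$ is an isomorphism over this open subset. For large $d$, both sides are irreducible by Proposition~\ref{stable}. Hence
\begin{equation}
\label{lift}
Z\approx M^d(\CF,P)\times J.
\end{equation}

\subsubsection{The second projection}
Set $Y=M^{d'}(\CF,P';S)$. The number $m$ of conditions is bounded. So by Proposition~\ref{stable}, the scheme $Y\times\BA^{k_0}$ is rational over $J$ for a bounded $k_0$.

Let $\eta$ be the generic point of $Y$. The fiber of $Z\to Y$ over $\eta$ is an open subset of $M^{e'}(\CF_\eta,P\cap L)$. It is nonempty by Lemma~\ref{levi}, Proposition~\ref{stable} and Lemma~\ref{free}(a). By induction, it is rational over $J$. Thus
\[Z\approx Y\times J\times\BA^{k_1}.\]
By Riemann--Roch, $k_1$ grows linearly with $e'$, so $k_1\geq k_0$ for large $d$. Hence $Z$ is rational over $J^{\{r,j\}}$. By~(\ref{lift}) and Remark~\ref{special}, the scheme $M^d(\CF,P)$ is rational over $J$.

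This completes the proof of Theorem~\ref{main}. \hfill$\Box$

\end{document}
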